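\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{formal}{Theorem 1 (Formal Version)}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NE}{\textsc{NonExp}_\infty(\eps,k)}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\norm}[1]{\|#1\|_\infty}
\DeclareMathOperator{\sgn}{sgn}

\title{Nearly Linear Queries and Subexponential Time\\ for Contraction Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the running time of query-efficient algorithms for finding an $\eps$-fixed point of a map $f\colon[0,1]^k\to[0,1]^k$ that is nonexpansive in the $\ell_\infty$-norm. Write $L=\Theta(\log(1/\eps))$. Chen, Li and Yannakakis gave an algorithm with $O(kL)$ queries and running time $(kL)^{O(k)}$. Polynomial-time algorithms are now known too, but their query bounds have high degree in $k$.

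We show that a nearly linear number of queries is compatible with subexponential time. For all constants $\alpha>1$ and $\beta>0$ with $\alpha+\beta>2$, there is a deterministic algorithm with $O(k^\alpha L)$ queries and running time $2^{O(k^\beta)}+2^{\operatorname{polylog}L}$.

Our second result keeps the query bound $O(kL)$ and lowers the running time to $(kL)^{\eta k+O(1)}$, for every constant $\eta>0$.
\end{abstract}

\section{Introduction}

A map $f\colon[0,1]^k\to[0,1]^k$ is \emph{nonexpansive} if $\norm{f(x)-f(x')}\le\norm{x-x'}$ for all $x,x'$. Every $\ell_\infty$-contraction has this property. In the problem $\NE$, an algorithm may evaluate $f$ at points of its choice and must output an \emph{$\eps$-fixed point}, that is, a point $x$ with $\norm{f(x)-x}\le\eps$. Parity games, mean-payoff games and stochastic games reduce to this problem with exponentially small $\eps$.

An algorithm has two costs: the number of evaluations, or \emph{queries}, and the total running time. This paper asks how small the two can be at once. Throughout, $\eps\le 1/2$ and
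\[
L=\lceil\log_2(2/\eps)\rceil,\qquad \Lambda=\log_2(2kL).
\]

\noindent\textbf{Prior work on $\NE$.}
Shellman and Sikorski~\cite{SS03} solved the problem in time $O(L^k)$. Chen, Li and Yannakakis~\cite{CLY25} proved that $O(kL)$ queries suffice. For $\eps\le k^{-1-\Omega(1)}$ this is optimal up to a factor $O(\log k)$~\cite{DGM26}. The result that we improve is their later implementation of that algorithm~\cite[Theorem~2]{CLY26}:
\begin{equation}\label{eq:cly}
\text{$\NE$ can be solved with $O(kL)$ queries in time $(kL)^{O(k)}$.}
\end{equation}

Faster algorithms have come at the price of many more queries. Feodorov and Haslebacher~\cite{FH26} used the decomposition theorem of~\cite{CLY26} to obtain $(kL)^{O(\sqrt k)}$ queries and time. Soleymani and Farina~\cite{SF26} obtained $L^{O(\log^2k)}$. OpenAI~\cite{Ope26} then gave a polynomial-time algorithm, which in Fearnley's exposition~\cite{Fea26} makes $O(k^{60}\log(k/\eps))$ queries. Comin~\cite{Com26} lowered the exponent to $38.5$, and also describes faster polynomial-time algorithms due to Hajiaghayi and Mittal. To our knowledge, no algorithm with $O(k^{1.99}L)$ queries was known to run in time $2^{o(k)}$, even for $\eps=1/\operatorname{poly}(k)$.\medskip

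\noindent\textbf{Our first contribution.}
We prove a tradeoff between the two costs.

\begin{theorem}\label{thm:main}
Let $\alpha>1$ and $\beta>0$ be constants with $\alpha+\beta>2$. There is a deterministic algorithm for $\NE$ with query complexity $O(k^\alpha L)$ and time complexity $2^{O(k^\beta)}+2^{(\log L)^{O(1)}}$.
\end{theorem}

For instance, let $L=\operatorname{poly}(k)$, as in the applications to games. Then $O(k^{1.01}L)$ queries suffice in time $2^{O(k^{0.991})}$, and $O(k^{1.51}L)$ queries suffice in time $2^{O(\sqrt k)}$. The formal version in Section~\ref{sec:tradeoff} also gives $kL\cdot\operatorname{polylog}k$ queries in time $2^{o(k)}$.\medskip

\noindent\textbf{Our second contribution.}
If only a constant factor in the number of queries may be lost, the exponent in~\eqref{eq:cly} can be made an arbitrarily small fraction of $k$.

\begin{theorem}\label{thm:linear}
For every constant $\eta>0$ there is a deterministic algorithm for $\NE$ with query complexity $O(kL)$ and time complexity $(kL)^{\eta k+O(1)}$.
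\end{theorem}

The hidden constants depend on $\alpha,\beta$ and $\eta$. One would most like to have $O(kL)$ queries in polynomial time. We do not achieve this, and it remains open.

Both theorems use the recursive search of OpenAI~\cite{Ope26}, which we follow in the form given by Fearnley~\cite{Fea26}. From that work we take the market of bettors with thresholds, the use of a recursive call to improve the feedback at a proposed point, the coordinatewise medians, and the reweighting of coordinates in the analysis. The choice of proposals goes back to the balanced points of~\cite{CLY25}.

Two ingredients are new. First, our bettors guess a large set of coordinates. In hindsight, one such set comes close to the largest error at every proposal, and this lets the recursion stop at constant depth. Second, a recursive call guesses a few more coordinates, but only as precisely as earlier proposals make necessary. A potential function bounds how often this precision is insufficient, which keeps the number of queries linear in $L$. The arguments for these two steps use the standard techniques of random nets~\cite{HW87} and ball growing~\cite{Awe85}.

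\section{Preliminaries}

We may assume that $\eps$ is a power of $1/2$. Let $\tilde f=(1-\eps/2)f$. This is a contraction of $[0,1]^k$, and we write $y$ for its fixed point. Put
\[
\theta=\eps^2/8,\qquad \delta=\theta/8.
\]

\begin{lemma}\label{lem:step}
If $x\in[0,1]^k$ is not an $\eps$-fixed point of $f$, then $\norm{\tilde f(x)-y}\le\norm{x-y}-\theta$.
\end{lemma}
\begin{proof}
We have $\eps/2<\norm{\tilde f(x)-x}\le2\norm{x-y}$. Applying $\tilde f$ therefore reduces the distance to $y$ by at least $(\eps/2)(\eps/4)$.
\end{proof}

\begin{definition}[Sides and scores]
A \emph{side} is a pair $\sigma=(i,\pm)$ with $i\in[k]$, and $\Sigma$ is the set of all $2k$ sides. For a vector $x$ we write $x_\sigma=\pm x_i$. The \emph{score} of $\sigma$ at $x$ is $D_\sigma(x)=y_\sigma-x_\sigma$.
\end{definition}

Thus $\norm{x-y}=\max_\sigma D_\sigma(x)$. Scores appear only in the analysis. For $I\subseteq[k]$, let $\bar I$ be the set of the $2|I|$ sides of its coordinates. Signs of vectors are taken coordinatewise, with $\sgn0=1$. Medians are also coordinatewise, and are always taken over an odd number of points. If more than half of the points satisfy $D_\sigma\le t$, then so does their median.

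Time is measured in arithmetic operations and comparisons. The algorithms below only scale the oracle's answers and compare them with other numbers. All remaining numbers are rationals whose length is within the stated time bound.

\section{The Search Procedure}\label{sec:search}

\subsection{Bettors and proposals}

\begin{definition}[Bettor]
A \emph{bettor} $b$ has a set $K$ of sides, a value $a_\sigma\in[-4,4]$ for each $\sigma\in K$, and possibly one further real number, its \emph{constant}. Its \emph{offers} at $x\in\R^k$ are the numbers $a_\sigma-x_\sigma$ for $\sigma\in K$, together with the constant. We write $U_b(x)$ for the largest offer, and require $U_b\ge0$ everywhere.
\end{definition}

The function $U_b$ is convex and $1$-Lipschitz in $\ell_\infty$. Clipping $x$ to $[-4,4]^k$ does not increase it, because any offer raised by the clipping ends up at most $0$. For $\phi\in\{\pm1\}^k$, define the \emph{payoff} and the \emph{multiplier}
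\[
g_b(x,\phi)=\begin{cases}1&\text{if }U_b(x+\delta\phi)=U_b(x)-\delta,\\ -1&\text{if }U_b(x+\delta\phi)>U_b(x),\\ 0&\text{otherwise,}\end{cases}
\qquad
\rho_b(x,\phi)=\frac{1+g_b(x,\phi)/10}{1.001}.
\]
For payoffs $1$, $0$ and $-1$, the value of $\ln\rho_b$ is at least $0.094$, $-0.001$ and $-0.107$, respectively.

A \emph{market} is a finite measure $\omega$ on bettors. Let $W$ be its mass and let $F(x)=\int U_b(x)\,d\omega$. A \emph{proposal} for $\omega$ is a point $x\in[-4,4]^k\cap\frac{\delta}{200}\mathbb Z^k$ with $F(x)\le\inf_{\R^k}F+\delta W/100$. One is obtained by rounding a sufficiently good minimizer of $F$.

\begin{lemma}\label{lem:mass}
If $x$ is a proposal for $\omega$, then $\int\rho_b(x,\phi)\,d\omega\le W$ for every $\phi$.
\end{lemma}
\begin{proof}
In all three cases $\delta g_b(x,\phi)\le U_b(x)-U_b(x+\delta\phi)$. Hence $\int g_b\,d\omega\le W/100$.
\end{proof}

A bettor does not need accurate values in order to profit. It is enough that its errors are small compared with the gaps between the scores.

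\begin{definition}[Faithful bettor]
Let $t\in\R$, and put $e_\sigma=a_\sigma-y_\sigma$ for $\sigma\in K$. Write the constant of $b$ as $t+e_0-\theta/2$, and put $D_0(x)=t$. The bettor is \emph{faithful for $t$ at $x$} if
\[
|e_\sigma-e_\tau|\le\tfrac1{20}\max\big(|D_\sigma(x)-D_\tau(x)|,\ \theta\big)\qquad\text{for all }\sigma,\tau\in K\cup\{0\}.
\]
For a bettor without a constant, we omit the index $0$ and take $t=-\infty$.
\end{definition}

\begin{lemma}\label{lem:faithful}
Let $b$ be faithful for $t$ at $x$, and let $t'=\max(t,\max_{\sigma\in K}D_\sigma(x))$. Suppose that $\norm{z-y}\le t'-\theta$, and let $\phi=\sgn(z-x)$. Then $g_b(x,\phi)\ge0$. If moreover $\max_{\sigma\in K}D_\sigma(x)\ge t$, then $g_b(x,\phi)=1$.
\end{lemma}
\begin{proof}
Call a side $\sigma$ \emph{bad} if $\phi_\sigma=-1$. A bad side has $z_\sigma\le x_\sigma$, so $D_\sigma(x)\le D_\sigma(z)\le t'-\theta$. Choose $\tau\in K\cup\{0\}$ with $D_\tau(x)=t'$, taking $\tau\in K$ if possible. By faithfulness, the offer of each bad side in $K$ is at most $t'+e_\tau-0.95\,\theta$. Moving from $x$ to $x+\delta\phi$ raises the offers of bad sides by $\delta$ and lowers those of the other sides by $\delta$.

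Suppose $\tau\in K$. Its offer is $t'+e_\tau$, and faithfulness shows that the constant, if there is one, is at most $t'+e_\tau+\theta/20-\theta/2$. So the constant and all bad offers lie at least $0.45\,\theta>2\delta$ below $U_b(x)$, and $U_b$ drops by exactly $\delta$.

Suppose $\tau=0$. Then all bad offers lie at least $0.45\,\theta$ below the constant, so $U_b$ does not increase.
\end{proof}

\subsection{The algorithm}

The algorithm has positive integer parameters $d\le k$, $q$, $r$, $N$ and $E$, with $r\ge3$ odd. It maintains a density $w(I,v)$, where $I$ ranges over the $d$-element subsets of $[k]$ and $v$ ranges over $[0,1]^I$. The pair $(I,v)$ stands for the \emph{base bettor} with $K=\bar I$, $a_\sigma=v_\sigma$ and no constant. For this bettor $U_b(x)=\norm{v-x_I}\ge0$.

An \emph{extension} is a rule that adds a constant, and possibly further sides and values, to a base bettor. A recursive call has at most $E$ extensions available for each $I$. The two theorems use different parameters and different extensions.

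\begin{figure}[ht]
\hrule\smallskip
\noindent\textbf{Main.} Set $w\equiv1/\binom kd$. Perform $N$ \emph{main rounds}, each as follows.
\begin{enumerate}
\item Compute a proposal $x$ for the market of base bettors with density $w$.
\item Let $z=\Search(x)$. Let $\bar w$ be the average of the densities $w_\nu$ recorded by the internal calls $\nu$ of this main round.
\item Replace $w$ by $0.99\,w\cdot\rho(x,\sgn(z-x))+0.01\,\bar w$, where $\rho$ is the base bettor's multiplier.
\end{enumerate}
\noindent\textbf{$\Search(x^1,\dots,x^j)$}, a call $\nu$ of \emph{depth} $j$.
\begin{enumerate}
\item If $j=2q+1$, the call is a \emph{leaf}. Let $\bar x$ be the median of $x^1,\dots,x^j$, clipped to $[0,1]^k$, and query $f(\bar x)$. If $\bar x$ is an $\eps$-fixed point, halt the algorithm and output it. Otherwise return $\tilde f(\bar x)$.
\item If $j\le2q$, the call is \emph{internal}. Open a market in which each extension of each base bettor $(I,v)$ has density $w(I,v)/E$.
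\item Perform $r$ \emph{rounds}. In each, compute a proposal $x$ for this market, let $z=\Search(x^1,\dots,x^j,x)$, and multiply the density of each bettor $b$ by $\rho_b(x,\sgn(z-x))$.
\item Record as $w_\nu(I,v)$ the sum of the final densities of the extensions of $(I,v)$. Return the median of the $r$ points $z$.
\end{enumerate}
\hrule
\end{figure}

By Lemma~\ref{lem:mass}, the mass $\sum_I\int w(I,v)\,dv$ never exceeds $1$. The algorithm makes at most $Nr^{2q}$ queries and at most $2Nr^{2q}$ proposals. In a main round, the density of a base bettor is multiplied by at least $e^{0.084}$ if its payoff is $1$, and by at least $e^{-0.117}$ in any case.

Both correctness proofs assume that the algorithm completes all $N$ main rounds without halting, and conclude that the mass exceeds $1$. They assign \emph{targets} $t_1\le\dots\le t_j$ to a call of depth $j$, and a child inherits the targets of its parent. The call \emph{succeeds} if the point $z$ that it returns satisfies $\norm{z-y}\le t_j-\theta$. Otherwise it \emph{fails}. Put
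\[
V_i=\{\sigma:D_\sigma(x^i)>t_i\}.
\]

\begin{lemma}\label{lem:median}
A leaf succeeds if no side lies in more than $q$ of the sets $V_1,\dots,V_{2q+1}$. An internal call of depth $j$ succeeds if more than half of its children succeed and have $t_{j+1}=t_j$.
\end{lemma}
\begin{proof}
At such a leaf, each side has score at most $t_{2q+1}$ at $q+1$ or more of the points $x^i$. So their median is within distance $t_{2q+1}$ of $y$, and clipping preserves this. Now apply Lemma~\ref{lem:step}. The second claim is immediate from the property of medians.
\end{proof}

\subsection{Implementation}

For fixed $I$ and $x$, each offer of our bettors will be a function $\pm v_i+c$ of $v$, or an order statistic of $2d$ such functions. The numbers $c$ will be rationals of length $\operatorname{poly}(kT)$, where $T\ge L$ bounds the number of proposals. The extensions can be listed in time $\operatorname{poly}(kTE)$.

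\begin{lemma}\label{lem:time}
Under these conditions, the algorithm runs in time $(kTE)^{O(d)}$.
\end{lemma}
\begin{proof}
Fix $I$. For a given round and extension, the payoff depends only on the order of $O(k)$ affine functions of $v$. Hence every density in the algorithm is constant on the cells of an arrangement of $H=O(k^2TE)$ hyperplanes in $[0,1]^I$. The $H^{O(d)}$ cells can be listed by adding one hyperplane at a time and using linear programming. The density on a cell is found by replaying the updates at an interior point.

To evaluate $F$ at a rational point $x$, consider each set $I$, each extension and each cell. Split the cell by $O(k^2)$ further hyperplanes, so that $U_b(x)$ is affine in $v$ on each piece. Triangulate the pieces barycentrically and integrate exactly. This takes time $(kTE)^{O(d)}$ in total.

The ellipsoid method minimizes a convex function on a cube to a given additive error with polynomially many evaluations in the dimension and the logarithm of the inverse error~\cite[Section~4.3]{GLS88}. Apply it to $F/W$ on $[-4,4]^k$ with error $\delta/200$, and round the result to get a proposal.
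\end{proof}

\section{The Tradeoff}\label{sec:tradeoff}

We prove the following statement, in which all hidden constants are absolute.

\begin{formal}
Let $B,q\ge2$ be integers with $B^{q-1}\le k$. Then $\NE$ can be solved deterministically with
\[
kL\cdot B^{q+1}\Lambda^{O(q)}\ \text{ queries, in time }\ \exp\big((k/B^{q-1}+B)\,\Lambda^{O(1)}\big).
\]
\end{formal}

Taking $q=2$ and $B$ a large power of $\Lambda$ gives the bound with $kL\cdot\operatorname{polylog}k$ queries stated in the introduction.\medskip

\noindent\textbf{Overview.}
Let $M=B^q$. Some set $I$ of about $k/M$ coordinates is outscored by fewer than $M$ sides at every proposal. We follow the base bettors that know $y$ on this set. They profit from each main round whose call succeeds, and about $kL/M$ such rounds would exhaust the available mass.

The recursion deals with the sides that outscore $I$. Each internal call adds about $B$ sides to the bettor, enough to ensure that no side lies in more than $q$ of the sets $V_i$. Guessing their values in full would cost $L$ bits per side, and hence a factor $L$ at each level. Instead, the call guesses them with $\Lambda^{O(1)}$ bits each, relative to near-ties at earlier proposals. This can go wrong only when a new near-tie appears, and we bound the number of those.

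\subsection{Parameters and extensions}

Let $R=\lceil\log_2(2k)\rceil$, and define $S=O(L)$ by $2^S\theta=16$. For a number $T\ge2$ to be fixed shortly, put
\[
d=\min\big(k,\lfloor 2k\ln T/M\rfloor+1\big),\qquad m=\lceil8qB\ln T\rceil+2 .
\]
At the start of a call, let $\mathcal C$ be the set of all numbers
\[
\xi_1+\dots+\xi_{2R}+\ell\cdot\frac{2^s\theta}{100m},\qquad 0\le s\le S,\quad |\ell|\le200Rm .
\]
Here $s$ and $\ell$ are integers, and each $\xi_i$ has the form $x_\sigma-x'_\tau$ for sides $\sigma,\tau$ and proposals $x,x'$ made so far. Note that $\xi_i=0$ is allowed. If at most $T$ proposals are made, then
\[
|\mathcal C|\le C:=(2kT)^{4R}(S+1)(400Rm+1).
\]

An extension for $I$, in a call of depth $j$, is specified as follows.
\begin{enumerate}
\item It adds at most $m$ distinct sides outside $\bar I$, one after another. Each new side $\sigma$ gets the value $a_\sigma=a_\tau+c$, for some side $\tau$ already present and some $c\in\mathcal C$. Unwinding these equations gives $a_\sigma=v_{\tau'}+c'$ with $\tau'\in\bar I$. We require $|c'|\le3$, so that $|a_\sigma|\le4$.
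\item It names a side $\pi$ that is present and an index $i\le j$. Its constant is $a_\pi-x^i_\pi-\theta/2$.
\end{enumerate}
There are at most $E:=4kq(4k^2C+1)^m$ extensions. Let $r$ be the least odd integer with $r\ge40\ln(200TE)$. In particular $r\ge10B$. Finally, put
\[
\Phi_{\max}=2k(S+1)\big(R\log_{3/2}(2k)+1\big),\qquad
N=\big\lceil12d\ln(200k/\theta)+6\Phi_{\max}/B^{q-1}\big\rceil .
\]

Let $T$ be the least power of two with $T\ge2Nr^{2q}$. The right side depends on $T$, but $r=B(\Lambda\log T)^{O(1)}$ and $N=O(kL\Lambda^2)$, while $B\le k$ and $q\le\Lambda$. So such a $T$ exists, and $\log T=O(\Lambda^2)$. It bounds the number of proposals and the number of internal calls.

\subsection{Near-ties}

Fix a run that completes all $N$ main rounds. We first choose a set $I$ of $d$ coordinates such that
\begin{equation}\label{eq:net}
\big|\{\sigma:D_\sigma(x)>\max_{\tau\in\bar I}D_\tau(x)\}\big|<M\qquad\text{for every proposal $x$ of the run.}
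\end{equation}
This is trivial if $d=k$ or $M>2k$. Otherwise, the $M$ sides of highest score at $x$ involve at least $M/2$ coordinates. A random $d$-element set misses them with probability at most $e^{-dM/(2k)}<1/T$, so a union bound gives $I$. Let
\[
Q=\{v\in[0,1]^I:\norm{v-y_I}\le\theta/200\}.
\]

At each moment of the run, and for each $0\le s\le S$, define a graph $G_s$ on $\Sigma$. Distinct sides $\sigma,\tau$ are adjacent if
\[
|D_\sigma(x)-D_\tau(x')|\le2^s\theta\quad\text{for some proposals $x,x'$ made so far.}
\]
These graphs only gain edges as the run proceeds. Scores at proposals lie in $[-5,5]$, so $G_S$ is complete after the first proposal. Let $\Gamma^s_p(\sigma)$ be the ball of radius $p$ about $\sigma$ in $G_s$, and put
\[
\Phi_\sigma=\sum_{s=0}^S\Big(\mathbf 1[\sigma\text{ has a neighbor in $\bar I$ in }G_s]+\sum_{p=1}^R\log_{3/2}|\Gamma^s_p(\sigma)|\Big),\qquad
\Phi=\sum_{\sigma\in\Sigma}\Phi_\sigma .
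\]
Every term is nondecreasing in time, and $0\le\Phi\le\Phi_{\max}$. A call \emph{touches} $\sigma$ if $\Phi_\sigma$ grows by at least $1$ between the start and the end of the call. A side that a call does not touch is not touched by any of its descendants.

\begin{lemma}\label{lem:balls}
Suppose that a call touches neither $\sigma$ nor $\tau$, and that they are adjacent in $G_s$ at its end. Then their distance in $G_s$ at its start is at most $2R$.
\end{lemma}
\begin{proof}
Suppose not, and write $\Gamma_p$ for balls in $G_s$ at the start. For $0\le p<R$, the sets $\Gamma_{p+1}(\sigma)$ and $\Gamma_p(\tau)$ are disjoint. At the end of the call, both lie in the ball of radius $p+1$ about $\sigma$. That ball has grown by a factor less than $3/2$, so $|\Gamma_{p+1}(\sigma)|>2|\Gamma_p(\tau)|$. The same holds with $\sigma$ and $\tau$ exchanged. By induction $|\Gamma_R(\sigma)|>2^R\ge2k$, which is impossible.
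\end{proof}

\begin{lemma}\label{lem:extension}
Let $\nu$ be an internal call of depth $j$, and let $J$ be a set of at most $m$ sides outside $\bar I$ that $\nu$ does not touch. Let $\pi\in\bar I\cup J$ and $i\le j$. Then some extension with new sides $J$ has the following property. For every $v\in Q$, the extended bettor is faithful for $t=D_\pi(x^i)$ at all $r$ proposals of $\nu$.
\end{lemma}
\begin{proof}
Form a complete graph on $J\cup\{*\}$, where $*$ represents $\bar I$. Its edge costs refer to the graphs $G_s$ at the start of $\nu$. The cost of $\{\sigma,\tau\}\subseteq J$ is the least $s$ for which the two sides are within distance $2R$ in $G_s$. The cost of $\{\sigma,*\}$ is the least $s$ for which $\sigma$ has a neighbor in $\bar I$ in $G_s$. Take a minimum spanning tree, root it at $*$, and add the sides of $J$ with parents before children.

Consider $\sigma\in J$, and let $s$ be the cost of the edge to its parent. Let $\tau$ be the parent, or, if the parent is $*$, a neighbor of $\sigma$ in $\bar I$ in $G_s$. There is a path of at most $2R$ edges from $\sigma$ to $\tau$ in $G_s$. Each edge $\{\sigma',\tau'\}$ of the path determines $y_{\sigma'}-y_{\tau'}$ to within $2^s\theta$ as a number $x_{\sigma'}-x'_{\tau'}$. Summing along the path, we find $c\in\mathcal C$ with
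\[
|c-(y_\sigma-y_\tau)|\le\frac{2^s\theta}{100m}.
\]
Set $a_\sigma=a_\tau+c$. The unwound offsets satisfy $|c'|\le2+16/100$, so these choices, together with $\pi$ and $i$, form an extension. Note that $e_0=e_\pi$.

We claim that if $\sigma,\tau\in\bar I\cup J$ are adjacent in $G_s$ at the \emph{end} of $\nu$, then
\begin{equation}\label{eq:err}
|e_\sigma-e_\tau|\le2^s\theta/50 .
\end{equation}
The errors of two sides in $\bar I$ differ by at most $\theta/100$, which settles that case. In the other cases, the corresponding edge on $J\cup\{*\}$ has cost at most $s$. For two sides in $J$ this is Lemma~\ref{lem:balls}. For one side in $J$ and one in $\bar I$, it holds because the indicator in the potential of the former has not changed. The path between the two vertices in a minimum spanning tree therefore uses at most $m$ edges, each of cost at most $s$. These edges contribute at most $2^s\theta/100$ to $|e_\sigma-e_\tau|$. Meeting $*$ contributes at most another $\theta/100$. This proves~\eqref{eq:err}.

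Now let $x$ be a proposal of $\nu$. Each gap in the definition of faithfulness has the form $\Delta=|D_\sigma(x)-D_\tau(x')|$ with $x'\in\{x,x^i\}$. If $\sigma=\tau$, the two errors are equal. Otherwise, let $s\ge0$ be least with $\Delta\le2^s\theta$. Then $\sigma$ and $\tau$ are adjacent in $G_s$ at the end of $\nu$, and~\eqref{eq:err} bounds the difference of their errors by $\max(\Delta,\theta)/25$.
\end{proof}

\subsection{Correctness}

We assign targets within each main round from the top down. The call of depth $1$ gets $t_1=\max_{\sigma\in\bar I}D_\sigma(x^1)$. For a call of depth $j$ that has targets, let $n_\sigma$ be the number of sets among $V_1,\dots,V_j$ that contain $\sigma$. Give $\sigma$ the weight
\[
\mu(\sigma)=\begin{cases}B^{n_\sigma}&\text{if }n_\sigma\ge1,\\0&\text{otherwise.}\end{cases}
\]
We maintain three invariants:
\begin{enumerate}
\item[(i)] $t_j=D_\pi(x^i)$ for some $i\le j$ and some side $\pi$ that lies in $\bar I$ or is not touched by the call;
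\item[(ii)] $n_\sigma\le q$ for every $\sigma$;
\item[(iii)] $\mu(\Sigma)\le2jBM$.
\end{enumerate}
They hold at depth $1$ by~\eqref{eq:net}.

An internal call with targets is \emph{spoiled} if the sides that it touches have total weight more than $M/2$. The children of a spoiled call receive no targets. For the other internal calls we use the next lemma.

\begin{lemma}\label{lem:children}
For an internal call that has targets and is not spoiled, there is a set $J$ of at most $m$ untouched sides outside $\bar I$, with $\pi\in\bar I\cup J$, for which the following holds. If the child at each proposal $x$ is given the target
\[
t_{j+1}=\max\Big(t_j,\ \max_{\sigma\in\bar I\cup J}D_\sigma(x)\Big),
\]
then every child satisfies \textup{(i)--(iii)}.
\end{lemma}
\begin{proof}
Suppose first that $\mu(\Sigma)\ge M$. For each of the $r$ proposals $x$, order the sides by decreasing score at $x$, and let $P_x$ be the shortest initial segment of weight at least $M$. Its untouched sides have weight at least $M/2$, whereas $\mu(\Sigma)\le4qBM$. Draw $m-1$ untouched sides independently, with probabilities proportional to $\mu$. They miss $P_x$ with probability at most $e^{-(m-1)/(8qB)}<1/r$. So some choice meets every $P_x$. If $\mu(\Sigma)<M$, choose no sides. In both cases, add $\pi$ and remove the members of $\bar I$ to obtain $J$.

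For each child, $|V_{j+1}|<M$ by~\eqref{eq:net}, and $\mu(V_{j+1})<M$ by the choice of $J$. A side with $n_\sigma=q$ has weight $M$, so it is not in $V_{j+1}$. This gives (ii). The total weight grows by at most $B|V_{j+1}|+B\mu(V_{j+1})\le2BM$, which gives (iii). Finally, $t_{j+1}$ is either $t_j$ or the score at $x$ of a side in $\bar I\cup J$, which gives (i).
\end{proof}

Fix $v\in Q$. A main round is \emph{lucky} if one of its internal calls records $w_\nu(I,v)\ge200T\,w(I,v)$. A lucky round at least doubles $w(I,v)$.

\begin{lemma}\label{lem:blame}
Consider a main round that is not lucky. If a call of depth $j$ has targets and fails, then $\Phi$ grows by at least $B^{q-j}/2$ during that call.
\end{lemma}
\begin{proof}
We use downward induction on $j$. A leaf with targets cannot fail, by (ii) and Lemma~\ref{lem:median}. So let $\nu$ be an internal call that fails.

If $\nu$ is spoiled, then it touches more than $M/(2B^j)$ sides, since each side has weight at most $B^j$. The claim follows.

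Otherwise its children have targets. If at least $r/10$ of them fail, then by induction $\Phi$ grows by at least $(r/10)B^{q-j-1}/2\ge B^{q-j}/2$.

It remains to rule out that fewer than $r/10$ children fail. Take $J$ from Lemma~\ref{lem:children}, and let $b$ be the extension of $(I,v)$ provided by Lemma~\ref{lem:extension} for $t=t_j$. By Lemma~\ref{lem:faithful}, its payoff is nonnegative in every round whose child succeeds, and is $1$ if in addition $t_{j+1}>t_j$. Since $\nu$ fails, Lemma~\ref{lem:median} shows that at most $r/2$ children succeed with $t_{j+1}=t_j$. So $b$ has payoff $1$ in at least $0.4r$ rounds and payoff $-1$ in at most $0.1r$ rounds. The logarithm of its density grows by at least
\[
(0.4\cdot0.094-0.1\cdot0.107-0.001)\,r\ge r/40 .
\]
Hence $w_\nu(I,v)\ge e^{r/40}w(I,v)/E\ge200T\,w(I,v)$. The main round is then lucky, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
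The base bettor $(I,v)$ is faithful at every point, because its errors are at most $\theta/200$. By Lemma~\ref{lem:faithful}, its payoff is $1$ in each main round whose call of depth $1$ succeeds. Such rounds, and lucky rounds, raise $\ln w(I,v)$ by at least $0.084$. Every other main round lowers $\ln w(I,v)$ by at most $0.117$. By Lemma~\ref{lem:blame}, there are at most $2\Phi_{\max}/B^{q-1}$ of those. At the end of the run, therefore,
\[
\ln w(I,v)\ \ge\ -d\ln k+0.084N-0.402\,\Phi_{\max}/B^{q-1}\ >\ d\ln(200/\theta).
\]
This holds for every $v\in Q$, and $Q$ has volume at least $(\theta/200)^d$. So the mass of $w$ exceeds $1$, a contradiction. The algorithm must halt with an $\eps$-fixed point.\medskip

\noindent\textbf{Query complexity and time complexity.}
Since $\log T=O(\Lambda^2)$ and $B^{q-1}\le k$, we have
\[
d\le1+(k/B^q)\Lambda^{O(1)},\qquad \ln E\le r\le B\Lambda^{O(1)},\qquad N\le(k/B^{q-1})L\Lambda^{O(1)}.
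\]
The number of queries is at most $Nr^{2q}\le kL\,B^{q+1}\Lambda^{O(q)}$. By Lemma~\ref{lem:time}, the logarithm of the running time is $O(d\ln(kTE))\le(k/B^{q-1}+B)\Lambda^{O(1)}$. This proves the formal version.

To deduce the version in the introduction, choose a constant $\lambda\in(0,1)$ with $1-\beta<\lambda<\alpha-1$. Choose a constant $q$ so large that
\[
\lambda\,\frac{q+1}{q-1}<\alpha-1\qquad\text{and}\qquad\frac{\lambda}{q-1}<\beta,
\]
and let $B=\lfloor k^{\lambda/(q-1)}\rfloor$. For some constant $\kappa>0$ and all large $k$, the formal version gives $k^{\alpha-\kappa}L\Lambda^{O(q)}$ queries and time $\exp(k^{\beta-\kappa}\Lambda^{O(1)})$. Let $\kappa'>0$ be a sufficiently small constant. If $k$ is large and $\log L\le k^{\kappa'}$, these bounds are $O(k^\alpha L)$ and $2^{O(k^\beta)}$. In the remaining cases $k=O((\log L)^{1/\kappa'})$, and~\eqref{eq:cly} gives $O(kL)$ queries in time $2^{(\log L)^{O(1)}}$.
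\end{proof}

\section{A Faster Algorithm with $O(kL)$ Queries}\label{sec:linear}

For Theorem~\ref{thm:linear}, each call may perform only a constant number of rounds, which is too few to pay for guessing new sides. We therefore add no sides, and average over the choice of $I$. With constant probability, $I$ already contains all the sides that a given call needs.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a constant $\zeta\in(0,1)$, and put
\[
d=\lceil\zeta k\rceil,\qquad M=\lceil20/\zeta\rceil,\qquad q=1,\qquad p=(\zeta/2)^{2M}.
\]
When $k$ is bounded by a constant, we use~\eqref{eq:cly}. So assume that $k$ is large, and in particular that $\zeta k\ge4M$.

In a call of depth $j\le2$, an extension is a pair $(i,\ell)$ with $i\le j$ and $\ell\le M$. Its constant is the $\ell$-th largest of the numbers $v_\sigma-x^i_\sigma$, $\sigma\in\bar I$, minus $\theta/2$. We take $E=2M$, an odd constant $r$ with
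\[
p\,\big(r/25-\ln(200M(r+1))\big)\ge2,
\]
and $N=\lceil13d\ln(200/\theta)\rceil$.\medskip

\noindent\textbf{Correctness.}
Fix a run that completes all $N$ main rounds. For a proposal $x$, let $\operatorname{top}(x)$ be a set of $M$ sides of highest score, and let $h(x)$ be the least score in this set. Put $A_j=\operatorname{top}(x^1)\cup\dots\cup\operatorname{top}(x^j)$, and assign the targets
\[
t_1=h(x^1),\qquad t_{j+1}=\max\Big(t_j,\ h(x^{j+1}),\ \max_{\sigma\in A_j}D_\sigma(x^{j+1})\Big).
\]
Then $V_1\subseteq A_1$ and $V_{j+1}\subseteq A_{j+1}\setminus A_j$. The sets $V_1,V_2,V_3$ are thus disjoint, and every leaf succeeds by Lemma~\ref{lem:median}. Also, $t_j$ is the $\ell$-th largest score at $x^i$ for some $i\le j$ and $\ell\le M$.

Let $I$ be a uniformly random $d$-element subset of $[k]$. Independently, let $u$ be uniform on $\{u\in[0,1]^k:\norm{u-y}\le\theta/200\}$. For any set $A$ of at most $2M$ sides and any proposal $x$,
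\begin{equation}\label{eq:prob}
\Pr[A\subseteq\bar I]\ge p,\qquad
\Pr\big[\bar I\cap\operatorname{top}(x)=\emptyset\ \big|\ A\subseteq\bar I\big]\le(1-\zeta/2)^{M/2}<0.01 .
\end{equation}
Both bounds hold because, after any $2M$ or fewer coordinates are placed in $I$, at least $\zeta k/2$ places remain to be filled at random. We show that each main round raises
\[
\Psi=\mathbb E\big[\ln w(I,u_I)\big]
\]
by at least $0.08$.

Suppose that no call of the main round fails. Whenever $\bar I$ meets $\operatorname{top}(x^1)$, Lemma~\ref{lem:faithful} gives the base bettor $(I,u_I)$ payoff $1$. By~\eqref{eq:prob} with $A=\emptyset$, the increase in $\Psi$ is at least $0.99\cdot0.084-0.01\cdot0.117>0.08$.

Otherwise, let $\nu$ be a deepest call that fails, and let $j\le2$ be its depth. All its children succeed, so by Lemma~\ref{lem:median} more than half of them have $t_{j+1}>t_j$. Condition on $A_j\subseteq\bar I$. Let $b$ be the extension of $(I,u_I)$ by a pair $(i,\ell)$ that represents $t_j$. Order statistics are $1$-Lipschitz, so $|e_0|\le\theta/200$, and $b$ is faithful for $t_j$ at every point.

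Consider a round of $\nu$ with proposal $x$. If $\bar I$ meets $\operatorname{top}(x)$, then
\[
\max\Big(t_j,\max_{\sigma\in\bar I}D_\sigma(x)\Big)\ge t_{j+1}.
\]
Lemma~\ref{lem:faithful} then shows that the payoff of $b$ is nonnegative, and that it is $1$ if $t_{j+1}>t_j$. By~\eqref{eq:prob}, the conditional expectation of $\ln\rho_b$ is at least $0.09$ in rounds with $t_{j+1}>t_j$, and at least $-0.003$ in the others. Summing over the rounds gives
\[
\mathbb E\Big[\ln\frac{w_\nu(I,u_I)}{w(I,u_I)}\ \Big|\ A_j\subseteq\bar I\Big]\ge\frac r{25}-\ln(2M).
\]
A main round has $r+1$ internal calls. The updated density is therefore at least $w_\nu/(100(r+1))$, and it is also at least $e^{-0.117}w$. Use the first bound when $A_j\subseteq\bar I$ and the second otherwise. By the choice of $r$, the increase in $\Psi$ is at least $2-0.117$.

Initially $\Psi=-\ln\binom kd$. Since $w$ has mass at most $1$, Jensen's inequality gives $\Psi\le-\ln\binom kd+d\ln(200/\theta)$ at all times. But $0.08N>d\ln(200/\theta)$, a contradiction. So the algorithm halts with an $\eps$-fixed point.\medskip

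\noindent\textbf{Query complexity and time complexity.}
There are at most $Nr^2=O(kL)$ queries and $O(kL)$ proposals. For $k$ large in terms of $\zeta$, Lemma~\ref{lem:time} bounds the running time by $(kL)^{c\zeta k}$ with an absolute constant $c$. Taking $\zeta\le\eta/c$ completes the proof.
\end{proof}

\end{document}
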